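\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\Qalg}{\overline{\Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sm}{\mathfrak{j}}
\newcommand{\nh}{\operatorname{h}_{\operatorname{W}}}
\DeclareMathOperator{\Gal}{Gal}
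\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Singular moduli, roots of unity and $S$-units]{Differences of singular moduli and roots of unity are rarely $S$-units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a finite set of prime numbers.
We prove that the difference of a nonzero singular modulus and a root of unity is not an $S$-unit once the order of the root of unity exceeds a bound depending only on $S$.
Only finitely many such differences are algebraic units.
More generally, we prove the analogue of Ih's conjecture on integral special points for the surface $Y(1) \times \Gm$, relative to every irreducible curve that dominates both factors and is not ``geodesic''.
A general curve of any bidegree qualifies.
\end{abstract}

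\maketitle

\section{Introduction}

Roots of unity and singular moduli, the $j$-invariants of elliptic curves with complex multiplication, are the special points of the multiplicative group $\Gm$ and of the modular curve $Y(1)$.
Each family satisfies a finiteness theorem that resembles Siegel's theorem on integral points, although the degrees involved are unbounded.
Call a nonzero algebraic number an \emph{$S$-unit} if it is a unit at all the finite places that do not lie over a prime in $S$, and let $S$ be finite.
Baker, Ih and Rumely proved that, for a nonzero algebraic integer $\alpha$ that is not a root of unity, $\alpha - \zeta$ is an $S$-unit for only finitely many roots of unity $\zeta$ \cite{BIR08}.
Herrero, Menares and Rivera-Letelier proved that, for a singular modulus $\alpha$, the difference $\sm - \alpha$ is an $S$-unit for only finitely many singular moduli $\sm$ \cite{HMR24}.
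For $S = \emptyset$ this had been shown by Habegger \cite{Hab15}.

These are one-dimensional instances of a general expectation, modeled on a conjecture of Ih stated in \cite{BIR08}: the special points that are $S$-integral with respect to a non-special divisor should not be Zariski dense.
In dimension two or more, the obstacle is that a single Galois conjugate of a special point might lie so close to the divisor that it accounts for all of its height.
We overcome this obstacle for most curves in $Y(1) \times \Gm$.
For the diagonal, the outcome is a theorem in which the singular modulus and the root of unity vary independently.

\begin{maintheorem}
For each finite set $S$ of prime numbers there is $n_0$ such that $\sm - \zeta$ is not an $S$-unit whenever $\sm$ is a nonzero singular modulus and $\zeta$ is a root of unity of order at least $n_0$.
Moreover, $\sm - \zeta$ is an algebraic unit for only finitely many pairs formed by a nonzero singular modulus $\sm$ and a root of unity $\zeta$.
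\end{maintheorem}

We deduce this from a result on general curves (Theorem~\ref{t:integral} in Section~\ref{ss:integral}), which rests on a local estimate at each place (Theorem~\ref{t:local} in Section~\ref{ss:local}).

\subsection{Integral special points of $Y(1) \times \Gm$}
\label{ss:integral}
Let $\Qalg$ be the field of algebraic numbers in $\C$ and put $G = \Gal(\Qalg|\Q)$.
For each prime $p$ fix an embedding of $\Qalg$ in $\C_p$, and put $\C_\infty = \C$.
A \emph{special point} is a pair $(\sm, \zeta)$ formed by a singular modulus and a root of unity.
We always write $D$ for the discriminant of $\sm$ and $n$ for the order of $\zeta$.

Throughout the paper, $F$ is an irreducible polynomial in $\Qalg[X, Y]$ that depends on both variables.
A special point is \emph{$S$-integral with respect to $F$} if $|\sigma (F(\sm, \zeta))|_p \ge 1$ for all $\sigma$ in $G$ and all primes $p$ outside $S$.
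This is so if $F(\sm, \zeta)$ is an $S$-unit.

The \emph{unit locus} of $F$ is the set
\[
\cC_F = \{ x \in \C : F^\sigma(x, y) = 0 \text{ for some $\sigma \in G$ and some $y \in \C$ with $|y| = 1$} \}.
\]
It is closed and semialgebraic, of real dimension at most one.
A discriminant is \emph{admissible} if no singular modulus of that discriminant lies in $\cC_F$.
A \emph{special geodesic} is a curve in the upper half-plane $\HH$ given by an equation
\begin{equation}
\label{eq:geodesic}
A_0 |\tau|^2 + B_0 \re \tau + C_0 = 0, \qquad (A_0, B_0, C_0) \in \Z^3 \smallsetminus \{0\}.
\end{equation}
We say that $F$ is \emph{geodesic} if $\cC_F$ contains the image under $j$ of a nondegenerate arc of a special geodesic.

\begin{theoalph}
\label{t:integral}
For each finite set $S$ of prime numbers there is $R > 0$ such that no special point with $D$ admissible, $|D| \ge R$ and $n \ge R$ is $S$-integral with respect to $F$.
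If $F$ is not geodesic, then all but finitely many discriminants are admissible.
In that case the special points that are $S$-integral with respect to $F$ lie on finitely many horizontal and vertical lines, so they are not Zariski dense in $Y(1) \times \Gm$.
\end{theoalph}

Geodesic polynomials are exceptional.
Let $(a, b)$ be the bidegree of $F$ and let $c(Y)$ be the coefficient of $X^a$.
The \emph{values of $F$ at the cusp} are the roots of $c$, together with $\infty$ if $\deg c < b$.
If $F$ is geodesic, then some conjugate of $F$ has values $y$ and $y'$ at the cusp, possibly equal, with $y' = 1/\overline{y}$ (Lemma~\ref{l:criterion}).
Thus $P(X) - Y$ is not geodesic for any nonconstant polynomial $P$, and the geodesic polynomials in $\Q[X, Y]$ of a given bidegree lie in a proper Zariski closed set.
An example of a geodesic polynomial is $XY - Y^2 - 1$, whose unit locus is $[-2, 2]$.

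\subsection{Special points keep away from curves}
\label{ss:local}
For a place $v$ of $\Q$ and a nonzero algebraic number $\alpha$, put
\[
m_v(\alpha) = \int_G \log^+ |\sigma \alpha|_v^{-1} \, d\sigma,
\]
where $d\sigma$ is the Haar probability measure and $\log^+ = \max\{0, \log\}$.
The sum of $m_v(\alpha)$ over all $v$ is the Weil height $\nh(\alpha)$.

\begin{theoalph}
\label{t:local}
For each place $v$ of $\Q$ and each $\varepsilon > 0$ there is $R > 0$ with the following property.
If $(\sm, \zeta)$ is a special point with $D$ admissible, $|D| \ge R$ and $n \ge R$, then every root $\beta$ of $F(\sm, Y)$ satisfies
\[
m_v(\beta - \zeta) \le \varepsilon \nh(\sm).
\]
When $v$ is a prime, admissibility is not needed.
\end{theoalph}

No relation between $D$ and $n$ is imposed.
For $F = X - Y$ we obtain an asymptotic formula for the resultant of the Hilbert class polynomial $H_D$ and the cyclotomic polynomial $\Psi_n$.
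Write $\varphi$ for Euler's function and $\operatorname{M}$ for the Mahler measure.

\begin{coro}
\label{c:resultant}
As $\min\{|D|, n\} \to \infty$ we have
\[
\log |\Res(H_D, \Psi_n)| \sim \varphi(n) \log \operatorname{M}(H_D),
\]
and the exponent of each fixed prime in $\Res(H_D, \Psi_n)$ is $o(\varphi(n) \log \operatorname{M}(H_D))$.
\end{coro}

Theorem~\ref{t:local} also applies to the modular functions considered in \cite{HMR24}, whose groups need not be congruence groups.
A nonconstant modular function $f$ defined over $\Qalg$ satisfies $F(j, f) = 0$ for some $F$ as above, its \emph{modular polynomial}.

\begin{coro}
\label{c:modular}
Let $f$ be a nonconstant modular function defined over $\Qalg$ whose modular polynomial is not geodesic, as is the case if $f$ has a pole at every cusp.
For each finite set $S$ of prime numbers there is $R > 0$ such that $f(\tau) - \zeta$ is not an $S$-unit whenever $\tau$ is imaginary quadratic of discriminant at most $-R$ and $\zeta$ is a root of unity of order at least $R$.
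\end{coro}

\subsection{Notes and references}
The Andr\'e--Oort statement underlying Theorem~\ref{t:integral} is a case of a theorem of Pila \cite{Pil11}.
For units in dimension one, stronger results than \cite{Hab15} are in \cite{BHK20,Li21}.
Recent integrality theorems over function fields are in \cite{dJLS26,JS26}.

The closest earlier work in higher dimension is that of Dimitrov and Habegger \cite{DH24}, who proved Ih's conjecture on tori for essentially atoral polynomials.
Not being geodesic plays here the role of their hypothesis.
The idea of confronting an equation with its complex conjugate comes from their paper and from \cite{LSV13}.

The passage from local estimates to integrality is the one in \cite{BIR08,Hab15,HMR24}.
Lower bounds for linear forms in logarithms lose a power of the degree, so they only reach the ranges $n \le |D|^{\delta}$ and $n \ge |D|^{1/\delta}$ for a small $\delta > 0$.
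The main point of this paper is to fill the gap.
If $\beta$ is very close to a root of unity, then $\beta \overline{\beta}$ is very close to $1$.
Ring class fields are normal over $\Q$, so the degree of $\beta \overline{\beta}$ is at most a constant times that of $\sm$, and Liouville's inequality for it saves a factor of almost $n$.
It remains to see that few conjugates of $\sm$ are very close to $\cC_F$.
For this we use the determinant method of Bombieri and Pila \cite{BP89} for approximate solutions, as Habegger does in \cite{Hab18}.
We give a direct proof, because $\cC_F$ may run into the cusp.
At a prime, the alternative between Frobenius and inertia is familiar from \cite{TV96,AD00}.

We do not prove the conjecture in full.
For geodesic $F$, the discriminants that are not admissible remain untreated.
Theorem~\ref{t:integral} says nothing about the remaining lines $Y = \zeta$, where the problem is one-dimensional and is related to \cite[Conjecture~1.3]{HMR24}.
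The constants are not effective, since we use Siegel's class number bound.

\subsection{Organization}
Section~\ref{s:preliminaries} collects estimates for heights and degrees.
Theorem~\ref{t:local} is proved for primes in Section~\ref{s:padic}, and for $v = \infty$ in Section~\ref{s:archimedean}, after a count of singular moduli near a real algebraic curve in Section~\ref{s:counting}.
The remaining statements are derived in Section~\ref{s:proofs}.

\section{Heights and degrees of special points}
\label{s:preliminaries}

Fix a finite Galois extension $k$ of $\Q$ containing the coefficients of $F$.
Unless we say otherwise, implied constants depend only on $F$ and on the place under consideration.
For a special point $(\sm, \zeta)$ put
\[
T = |D|, \quad K = \Q(\sqrt{D}), \quad H = K(\sm), \quad M = kH, \quad u = [M(\zeta) : M].
\]
Write $h(D)$ for the class number and $\omega(\cdot)$ for the number of distinct prime factors.

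The conjugates of $\sm$ are the $h(D)$ singular moduli of discriminant $D$, and they are algebraic integers.
The field $H$ is Galois over $\Q$.
Its Galois group is the semidirect product of the class group $\Gal(H|K)$ and a group of order two acting by inversion \cite[Lemma~9.3 and Theorem~11.1]{Cox13}.
For large $T$ we have
\begin{equation}
\label{eq:siegel}
T^{1/3} \le h(D) \le T^{2/3} \quad \text{and} \quad \nh(\sm) \gg \log T.
\end{equation}
The first estimate follows from Siegel's theorem \cite{Sie35} and the class number formula for orders.
The second is \cite[Lemma~3]{Hab15}, which relies on work of Colmez.

\begin{lemma}
\label{l:degree}
We have $1 \le \varphi(n)/u \ll 2^{\min\{\omega(D), \omega(n)\}}$.
In particular, $u \ge n^{9/10}$ for all $n$ larger than a bound independent of $D$.
\end{lemma}

\begin{proof}
We have $\varphi(n)/u \le [k : \Q] \, [H \cap \Q(\zeta) : \Q]$.
The Galois group of $H \cap \Q(\zeta)$ is a quotient of the abelianization of $\Gal(H|\Q)$, which has exponent two and, by genus theory, order $\ll 2^{\omega(D)}$.
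It is also a quotient of $(\Z/n\Z)^\times$ killed by two, so its order is at most $2^{\omega(n) + 1}$.
\end{proof}

\begin{lemma}
\label{l:roots}
There is $C_1 \ge 1$ such that, for large $T$, the polynomial $F(\sm, Y)$ has degree $b$ and each of its roots $\beta$ satisfies
\[
C_1^{-1} \nh(\sm) \le \nh(\beta) \le C_1 \nh(\sm).
\]
In particular, $\beta$ is neither zero nor a root of unity.
\end{lemma}

\begin{proof}
Both coordinates are nonconstant on the irreducible curve $F = 0$.
So its algebraic points $(x, y)$ satisfy $1 + \nh(x) \asymp 1 + \nh(y)$.
Now use that $\nh(\sm) \to \infty$.
\end{proof}

\begin{lemma}
\label{l:value}
Let $v$ be a place of $\Q$ and $F'$ a conjugate of $F$.
Let $x$ and $\eta$ in $\C_v$ be such that $F'(x, Y)$ has degree $b$ and $|\eta|_v = 1$.
Then
\[
|F'(x, \eta)|_v \asymp \max\{1, |x|_v\}^a \prod_{\beta} \min\{1, |\beta - \eta|_v\},
\]
where $\beta$ runs over the roots of $F'(x, Y)$, with multiplicity.
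\end{lemma}

\begin{proof}
Write $F' = \sum_i a_i(X) Y^i$.
The $a_i$ have no common root and their largest degree is $a$, so $\max_i |a_i(x)|_v \asymp \max\{1, |x|_v\}^a$.
By Gauss' lemma or Mahler's inequalities, this is comparable to $|a_b(x)|_v \prod_\beta \max\{1, |\beta|_v\}$.
Finally, $|\beta - \eta|_v$ and $\max\{1, |\beta|_v\} \min\{1, |\beta - \eta|_v\}$ agree up to a factor of two.
\end{proof}

\section{The $p$-adic estimate}
\label{s:padic}

Fix a prime $p$.
By \eqref{eq:siegel}, the next proposition implies Theorem~\ref{t:local} for $v = p$.

\begin{proposition}
\label{p:padic}
If $T$ and $n$ are large, then every root $\beta$ of $F(\sm, Y)$ satisfies
\[
m_p(\beta - \zeta) \ll 1 + n^{-2/5} \nh(\sm).
\]
\end{proposition}

\begin{proof}
Fix a positive multiple $\ell$ of $2[k : \Q]$ such that $q = p^\ell$ exceeds $C_1^2$.
The $\ell$-th power of every element of $G$ fixes $k$ and $K$.
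By Lemma~\ref{l:degree} we can also fix $r \ge 1$, independent of $D$, such that the roots of unity of order $p^r$ have degree larger than $b^2$ over $M$.
Let $p^s$ be the exact power of $p$ dividing $n$.
We choose $\rho$ in $\Gal(\overline{\Q}_p|\Q_p)$, a root of unity $\xi$ and a polynomial $\theta$, according to two cases.

\smallskip\noindent\textbf{Case 1.} $p^s \le \sqrt{n}$.
Let $\rho$ be the $\ell$-th power of a lift of Frobenius, and put
\[
\xi = 1 \quad \text{and} \quad \theta(y, y') = (y')^{p^s} - y^{q p^s}.
\]

\noindent\textbf{Case 2.} $p^s > \sqrt{n}$.
As $n$ is large, $1 + p^{s - r}$ is an $\ell$-th power in $\Z_p^\times$.
So there is an element of the inertia group whose $\ell$-th power $\rho$ acts on the roots of unity of $p$-power order through the exponent $1 + p^{s - r}$.
Then $\xi = \rho(\zeta)/\zeta$ has order $p^r$.
Put $\theta(y, y') = y' - \xi y$.

\smallskip
In both cases $\theta$ has coefficients in $\Z[\xi]$ and $\theta(\zeta, \rho\zeta) = 0$.
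Let $B'$ be the set of roots of $F(\rho\sm, Y) F(\rho^{-1}\sm, Y)$.
It has at most $2b$ elements.
For $\beta'$ in $B'$ we have $\theta(\beta, \beta') \ne 0$.
Indeed, vanishing would give $\nh(\beta') = q \nh(\beta)$ in Case~1, against Lemma~\ref{l:roots}.
In Case~2 it would put $\xi$ in $M(\beta, \beta')$, whose degree over $M$ is at most $b^2$.
Lemma~\ref{l:roots} now gives
\begin{equation}
\label{eq:theta}
m_p(\theta(\beta, \beta')) \le \nh(\theta(\beta, \beta')) \ll \sqrt{n} \, \nh(\sm).
\end{equation}

Let $\Sigma$ be the set of $\sigma$ in $G$ with $|\sigma(\beta - \zeta)|_p < 1/p$, and let $\sigma$ be in $\Sigma$.
The automorphism $\sigma^{-1} \rho \sigma$ fixes $k$, sends $\zeta$ to $\rho\zeta$, and sends $\sm$ to $\rho\sm$ or $\rho^{-1}\sm$.
Hence $\beta' = \sigma^{-1}\rho\sigma(\beta)$ is in $B'$.
Since $\rho$ is an isometry,
\[
|\sigma(\beta' - \rho\zeta)|_p = |\rho\sigma(\beta - \zeta)|_p = |\sigma(\beta - \zeta)|_p.
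\]
It follows that $|\sigma(\theta(\beta, \beta'))|_p \le |\sigma(\beta - \zeta)|_p$.
Therefore
\begin{equation}
\label{eq:padic}
m_p(\beta - \zeta) \le \log p + \sum_{\beta' \in B'} \int_\Sigma \log^+ |\sigma(\theta(\beta, \beta'))|_p^{-1} \, d\sigma.
\end{equation}

Fix $\beta'$ and put $L = M(\beta, \beta', \xi)$.
On each coset $\sigma_0 \Gal(\Qalg|L)$ the numbers $\sigma\beta$ and $\sigma(\theta(\beta, \beta'))$ are constant, while $\sigma\zeta$ is evenly distributed over $[L(\zeta) : L] \ge u/(b^2 p^r)$ values.
An open disc of radius $1/p$ contains at most one root of unity, so $\Sigma$ fills a proportion $\ll 1/u$ of each coset.
Each integral in \eqref{eq:padic} is thus $\ll m_p(\theta(\beta, \beta'))/u$.
We conclude by \eqref{eq:theta} and Lemma~\ref{l:degree}.
\end{proof}

\section{Singular moduli near a real algebraic curve}
\label{s:counting}

Let $\cF$ be the closed standard fundamental domain of $\SL(2, \Z)$ and put
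\[
\cR = \{ \tau \in \HH : |\re \tau| \le 1, \ \im \tau \ge 1/2 \}.
\]
Let $\cF_D$ be the set of quadratic points of discriminant $D$ in $\cF$.
They have the form $(-B + i\sqrt{T})/(2A)$, with $A$ and $B$ integers and $1 \le A \le \sqrt{T/3}$.
Comparing imaginary parts if the values of $A$ differ, and real parts otherwise, we get
\begin{equation}
\label{eq:separation}
|\tau_1 - \tau_2| \ge \tfrac{1}{2} T^{-1/2} \quad \text{for distinct $\tau_1$, $\tau_2$ in $\cF_D$}.
\end{equation}

\begin{proposition}
\label{p:counting}
For all $\varepsilon > 0$ and $c_0 > 0$ there is $\Lambda \ge 1$ such that the following holds for every admissible $D$ with $T$ large.
At most $T^\varepsilon$ points $\tau$ of $\cF_D$ admit a point $\tau'$ in $\cR$ with
\begin{equation}
\label{eq:near}
j(\tau') \in \cC_F, \quad \im \tau' \le c_0 \log T \quad \text{and} \quad |\tau - \tau'| \le T^{-\Lambda}.
\end{equation}
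\end{proposition}

We prove this in Section~\ref{ss:counting}, after three lemmas on special geodesics.

\subsection{Special geodesics}
We use the identity $j(-\overline{\tau}) = \overline{j(\tau)}$.
For $g$ in $\GL^+(2, \Q)$, separating real and imaginary parts shows that the solutions in $\HH$ of $-\overline{\tau} = g\tau$, if there are any, form a special geodesic.
Conversely, the geodesic \eqref{eq:geodesic} arises in this way from $g = \left(\begin{smallmatrix} B_0 & 2C_0 \\ 2A_0 & B_0 \end{smallmatrix}\right)$.
We write $Y_0(N)$ for the plane curve defined by the $N$-th modular polynomial of $j$.

\begin{lemma}
\label{l:bialgebraic}
Let $I$ be a nondegenerate real analytic arc in $\HH$.
If $I$ and $j(I)$ both lie in real algebraic curves, then $I$ lies in a special geodesic.
\end{lemma}

\begin{proof}
The points $(\tau, -\overline{\tau})$ with $\tau$ in $I$ lie on an irreducible complex algebraic curve, on which neither of the coordinates $\tau_1$, $\tau_2$ is constant.
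On a branch of this curve, $j(\tau_1)$ and $j(\tau_2)$ are algebraically dependent.
The modular Ax--Lindemann theorem \cite[Theorem~1.6]{Pil11} says that this forces $\tau_2 = g\tau_1$ for some $g$ in $\GL^+(2, \Q)$.
\end{proof}

\begin{lemma}
\label{l:admissible}
If $F$ is not geodesic, then $\cC_F$ contains only finitely many singular moduli.
\end{lemma}

\begin{proof}
The set $\cC_F$ is a finite union of points and semialgebraic analytic arcs.
Suppose that one of these arcs, $J$, contains infinitely many singular moduli.
The Zariski closure of $\{(x, \overline{x}) : x \in J\}$ in $\C^2$ is an irreducible curve, neither horizontal nor vertical, with infinitely many points whose coordinates are singular moduli.
By Andr\'e's theorem \cite{And98} it is some $Y_0(N)$.
Lift a subarc of $J$ to an analytic arc $I$ in $\HH$.
Each point of $I$ satisfies one of the countably many equations $-\overline{\tau} = g\tau$.
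By analyticity one of them holds on all of $I$, so $F$ is geodesic.
\end{proof}

\begin{lemma}
\label{l:criterion}
If $F$ is geodesic, then there are a conjugate $F'$ of $F$ and $y$ in $\PP^1(\C)$ such that $y$ and $1/\overline{y}$ are both values of $F'$ at the cusp.
\end{lemma}

\begin{proof}
For some conjugate $F'$ and some $N$, there are infinitely many $x$ such that $(x, \overline{x})$ is in $Y_0(N)$ and $F'(x, Y)$ has a root on the unit circle.
Let $Z$ be the closure of the curve $F' = 0$ in $\PP^1 \times \PP^1$ and let $Z^*$ be its complex conjugate.
The set of pairs $(x, x')$ for which some $y$ satisfies $(x, y) \in Z$ and $(x', 1/y) \in Z^*$ is Zariski closed in $\PP^1 \times \PP^1$.
It meets $Y_0(N)$ in an infinite set, so it contains the closure of $Y_0(N)$, and with it the point $(\infty, \infty)$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:counting}}
\label{ss:counting}
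In this proof, constants may depend on $\varepsilon$ and $c_0$, but not on $\Lambda$.
Choose $d \ge 1$ such that $m = (d + 1)(d + 2)/2$ satisfies $\varepsilon(m - 1)/4 > d$.
Let $\mu_1, \ldots, \mu_m$ be the monomials of degree at most $d$ in $\re \tau$ and $(\im \tau)^2$.
At a point of $\cF_D$ their values are rational, with common denominator $(4A^2)^d \le (2T)^d$.

\smallskip\noindent\textbf{Step 1.} \emph{Reduction to a branch.}
By a \emph{branch} we mean a nonconstant map $\gamma \colon [t_0, \infty) \to j^{-1}(\cC_F)$ of the form
\[
\gamma(t) = i\lambda t + g(e^{-t}),
\]
where $t_0 \ge 2$, $\lambda \ge 0$ and $g$ is a complex power series with radius of convergence larger than $e^{-t_0}$.
By Puiseux's theorem, near each of its points $j^{-1}(\cC_F)$ is the union of that point and finitely many branches with $\lambda = 0$.
Since $e^{2\pi i\tau}$ is an analytic coordinate at $j = \infty$, the part of $\cR \cap j^{-1}(\cC_F)$ with large imaginary part is likewise covered by finitely many branches with $\lambda > 0$.
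In both cases $t_0$ can be increased, at the cost of shrinking the region that is covered.

For a branch $\gamma$ put $f_i = \mu_i \circ \gamma$, and let $W$ be the Wronskian of $f_1, \ldots, f_m$.
These functions and their derivatives are polynomials in $t$ whose coefficients are convergent series in $e^{-t}$.
So the derivatives of the $f_i$ of order at most $m$ are $O(t^{2d})$.
If $W$ is not identically zero, then its first nonzero term in powers of $e^{-t}$ dominates, and after increasing $t_0$ we have
\begin{equation}
\label{eq:wronskian}
|W(t)| \ge e^{-C_2 t} \quad \text{for } t \ge t_0,
\end{equation}
for some constant $C_2$.
By compactness, $\cR \cap j^{-1}(\cC_F)$ is covered by finitely many points and finitely many branches, each of which satisfies \eqref{eq:wronskian} or has $W \equiv 0$.
By \eqref{eq:separation}, each of the points serves as $\tau'$ for at most one $\tau$.
It remains to count the $\tau$ for which \eqref{eq:near} holds with $\tau' = \gamma(t)$, for one fixed branch $\gamma$.

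\smallskip\noindent\textbf{Step 2.} \emph{The case $W \equiv 0$.}
The $f_i$ are then linearly dependent, so by Lemma~\ref{l:bialgebraic} the image of $\gamma$ is an arc of a special geodesic \eqref{eq:geodesic}.
At $\tau$, the left side of \eqref{eq:geodesic} lies in $\frac{1}{2A}\Z$ and is $O(T^{-\Lambda} \log T)$, so it vanishes.
Thus $\tau$ is on the geodesic.
It is not on the arc, because $D$ is admissible, so it is within $T^{-\Lambda}$ of an endpoint of the arc.
By \eqref{eq:separation} there are at most two such $\tau$.

\smallskip\noindent\textbf{Step 3.} \emph{An auxiliary curve.}
Assume now \eqref{eq:wronskian}, and choose one parameter $t$ for each $\tau$.
After discarding at most one $\tau$, we have $t \le C_3 \log T$ for a constant $C_3$.
This follows from \eqref{eq:near} if $\lambda > 0$.
If $\lambda = 0$, larger values of $t$ put $\tau$ within $2/T$ of $g(0)$.
Since $\gamma'$ is bounded, \eqref{eq:separation} shows that the parameters of distinct points differ by at least $1/T$.

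Cover $[t_0, C_3 \log T]$ by $O(T^{\varepsilon/2} \log T)$ intervals of length $T^{-\varepsilon/2}$.
It suffices to show that, for a suitable $\Lambda$, each of these intervals $J$ contains a bounded number of parameters.
Let $\tau_1, \ldots, \tau_m$ be points with parameters $t_1, \ldots, t_m$ in $J$.
Taking divided differences gives
\[
|\det(f_i(t_l))| \le T^{o(1)} \prod_{l < l'} |t_l - t_{l'}|,
\]
and therefore
\[
|\det(\mu_i(\tau_l))| \le T^{o(1)} \bigl( T^{-\varepsilon m(m - 1)/4} + T^{-\Lambda} \bigr).
\]
If $\Lambda > dm$ and $T$ is large, this is less than $(2T)^{-dm}$, so the last determinant vanishes.
Hence there is a unit vector $(e_i)$ in $\R^m$ such that $\sum_i e_i \mu_i$ vanishes at every $\tau$ with parameter in $J$.
The function $f = \sum_i e_i f_i$ satisfies $|f(t)| \le T^{1 - \Lambda}$ at each of these parameters.

\smallskip\noindent\textbf{Step 4.} \emph{Few parameters in $J$.}
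As $(e_i)$ varies, the functions $f$ form a family definable in the o-minimal structure $\R_{\mathrm{an}, \exp}$ \cite{vdDM94}.
So there is an integer $C_4$, independent of $(e_i)$, such that $[t_0, \infty)$ is a union of $C_4$ intervals on each of which $f, f', \ldots, f^{(m - 1)}$ are all monotone.

Suppose that $J$ contains more than $2mC_4$ parameters.
Then $2m + 1$ of them lie in one interval of monotonicity.
Let $t_*$ be the middle one.
For $0 \le l \le m - 1$, the mean value theorem for divided differences gives a point of that interval on each side of $t_*$ at which $|f^{(l)}| \ll T^{l + 1 - \Lambda}$.
By monotonicity the same bound holds at $t_*$.
So the Wronskian matrix at $t_*$, whose entries are at most $T^{o(1)}$, maps a unit vector to a vector of norm $\ll T^{m - \Lambda}$.
Hence $|W(t_*)| \le T^{m + 1 - \Lambda}$ for large $T$.
This contradicts \eqref{eq:wronskian} if $\Lambda > m + 1 + C_2 C_3$.
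\qed

\section{The archimedean estimate}
\label{s:archimedean}

Here we prove Theorem~\ref{t:local} for $v = \infty$.
Let $F'$ be a conjugate of $F$.
For a singular modulus $x$ of discriminant $D$, put
\[
V(x) = \max_{\beta, \eta} \log^+ |\beta - \eta|^{-1},
\]
where $\beta$ runs over the roots of $F'(x, Y)$ and $\eta$ over the roots of unity of order $n$.

\begin{proposition}
\label{p:nearest}
If $D$ is admissible and $T$ and $n$ are large, then
\[
\frac{1}{h(D)} \sum_x V(x) \ll n^{2/3} \nh(\sm),
\]
the sum being over the singular moduli of discriminant $D$.
\end{proposition}

We prove this in Section~\ref{ss:nearest} and deduce the theorem in Section~\ref{ss:conclusion}.

\subsection{Proof of Proposition~\ref{p:nearest}}
\label{ss:nearest}
We keep the hypotheses of the proposition.
Two results from transcendence theory are needed.
The first follows from Baker's theorem \cite[Theorem~3.1]{Bak75}: for a fixed nonzero $c$ in $\Qalg[Y]$ and every root of unity $\eta$ of large order $n$, we have
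\begin{equation}
\label{eq:baker}
|c(\eta)| \ge n^{-O(1)}.
\end{equation}
The second is a weak form of David's bound for linear forms in elliptic logarithms.

\begin{theorem}[{\cite[Th\'eor\`eme~2.1]{Dav95}}]
\label{t:david}
There is an absolute constant $\kappa \ge 1$ with the following property.
If $\tau'$ is in $\cR$, if $\alpha = j(\tau')$ is algebraic and if $\tau \ne \tau'$ is imaginary quadratic, then
\[
-\log |\tau - \tau'| \le \bigl( 2 + [\Q(\alpha) : \Q] + \nh(\alpha) + \nh(\tau) \bigr)^\kappa.
\]
\end{theorem}

To obtain this form, take a Weierstrass model over $\Q(\alpha)$ with invariant $\alpha$ and height $\ll 1 + \nh(\alpha)$, and write its period lattice as $\Z w + \Z w\tau'$.
Both $\im \tau'$ and $\log^+ |w|$ are $\ll [\Q(\alpha) : \Q](1 + \nh(\alpha))$.
David's bound for the linear form $w\tau' - \tau w$ in the two periods is polynomial in $\im \tau'$, the degree and the heights.

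The next lemma is where the root of unity is eliminated.

\begin{lemma}
\label{l:liouville}
For every $x$ we have $V(x) \ll h(D) \nh(\sm)$.
\end{lemma}

\begin{proof}
Let $\beta$ be a root of $F'(x, Y)$.
As $D$ is admissible, $\beta\overline{\beta} \ne 1$.
The field $M$ is Galois over $\Q$, so $\beta$ and $\overline{\beta}$ both have degree at most $b$ over it.
Hence $\beta\overline{\beta} - 1$ has degree $\ll h(D)$ over $\Q$, and by Lemma~\ref{l:roots} it has height $\ll \nh(\sm)$.
Liouville's inequality gives $-\log |\beta\overline{\beta} - 1| \le O(h(D) \nh(\sm))$.
If $|\eta| = 1$ and $|\beta - \eta| \le 1$, then $|\beta\overline{\beta} - 1| \le 3|\beta - \eta|$, and the lemma follows.
\end{proof}

\begin{lemma}
\label{l:transfer}
There are constants $\Lambda_0$ and $c_0$ with the following property.
Let $\tau$ be in $\cF_D$, put $x = j(\tau)$, and assume $n \le T$ and $V(x) \ge \Lambda_0 \log T$.
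Then there are a root of unity $\eta$ of order $n$ and $\tau'$ in $\cR$ with
\[
F'(j(\tau'), \eta) = 0, \quad \im \tau' \le c_0 \log T \quad \text{and} \quad |\tau - \tau'| \le e^{-V(x)/(7a)}.
\]
\end{lemma}

\begin{proof}
Let $\eta$ attain the maximum defining $V = V(x)$.
Lemma~\ref{l:value} gives
\begin{equation}
\label{eq:small}
|F'(x, \eta)| \ll e^{-V} \max\{1, |x|\}^a.
\end{equation}
By \eqref{eq:baker} there is $C_5$ such that the coefficient of $X^a$ in $F'(X, \eta)$ has absolute value at least $T^{-C_5}$, and all the roots $\alpha$ of this polynomial satisfy $|\alpha| \le T^{C_5}$.
If $|x| \ge 2T^{C_5}$, then $|F'(x, \eta)| \ge T^{-C_5} (|x|/2)^a$, which contradicts \eqref{eq:small} when $\Lambda_0$ is large.
So $|x| < 2T^{C_5}$.
For large $\Lambda_0$, \eqref{eq:small} then gives $\prod_\alpha |x - \alpha| \le e^{-V/2}$, so some root satisfies $|x - \alpha| \le e^{-V/(2a)}$.

The ramification indices of $j$ are at most three, and its local inverses with values in $\cR$ have bounded derivative near $\infty$.
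So there is $\tau'$ with $j(\tau') = \alpha$ and $|\tau - \tau'| \ll |x - \alpha|^{1/3}$, uniformly for $\tau$ in $\cF$.
For large $T$, this point is in $\cR$ and is within $e^{-V/(7a)}$ of $\tau$.
Finally, $\im \tau' \ll 1 + \log^+ |\alpha| \ll \log T$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:nearest}]
If $n > T$, the result follows from Lemma~\ref{l:liouville} and \eqref{eq:siegel}.
Assume $n \le T$.
Put $\delta = 1/(4\kappa + 4)$ and let $\Lambda$ be given by Proposition~\ref{p:counting} for $\varepsilon = \delta/2$ and the constant $c_0$ of Lemma~\ref{l:transfer}.
Say that $x$ is \emph{close} if $V(x) \ge \max\{\Lambda_0, 7a\Lambda\} \log T$.
By \eqref{eq:siegel}, the other values of $x$ contribute $\ll \nh(\sm)$ to the average.

For each close $x$, choose $\tau$ in $\cF_D$ with $j(\tau) = x$, and let $\eta$ and $\tau'$ be given by Lemma~\ref{l:transfer}.
Then \eqref{eq:near} holds, and $\tau \ne \tau'$ because $D$ is admissible.

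\smallskip\noindent\textbf{Case 1.} $n > T^\delta$.
By Proposition~\ref{p:counting} there are at most $T^{\delta/2} \le \sqrt{n}$ close values of $x$.
By Lemma~\ref{l:liouville} they contribute $\ll \sqrt{n} \, \nh(\sm)$ to the average.

\smallskip\noindent\textbf{Case 2.} $n \le T^\delta$.
The number $\alpha = j(\tau')$ is a root of $F'(X, \eta)$.
So there are at most $an$ possibilities for it, each of degree $\ll n$ and height $\ll 1$.
The fibers of $j$ in $\cR$ have bounded cardinality, and by \eqref{eq:separation} each $\tau'$ arises from at most one $\tau$.
Hence there are $\ll n$ close values of $x$.
Since $\nh(\tau) \ll \log T$, Theorem~\ref{t:david} and Lemma~\ref{l:transfer} give $V(x) \ll (n \log T)^\kappa$ for each of them.
By \eqref{eq:siegel} their contribution to the average is
\[
\ll T^{-1/3} n^{\kappa + 1} (\log T)^\kappa \le T^{-1/12} (\log T)^\kappa \ll 1. \qedhere
\]
\end{proof}

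\subsection{Proof of Theorem~\ref{t:local} for $v = \infty$}
\label{ss:conclusion}
The roots of unity other than the nearest one are controlled by their spacing.

\begin{lemma}
\label{l:spacing}
Let $U$ be a set of $u$ roots of unity of order $n \ge 2$ and let $z$ be in $\C \smallsetminus U$.
Then
\[
\sum_{\eta \in U} \log^+ |z - \eta|^{-1} \le \max_{\eta \in U} \log^+ |z - \eta|^{-1} + 2^{\omega(n) + 1} \log n + u \log \frac{2e\varphi(n)}{u}.
\]
\end{lemma}

\begin{proof}
Let $d_1 \le \cdots \le d_u$ be the distances from $z$ to the points of $U$.
For $i \ge 2$ we have $d_i \ge 1/n$.
If $d_i \le 1$, then the $i$ nearest points lie on an arc of the unit circle of length $2\pi d_i$, and inclusion--exclusion gives $i \le \varphi(n) d_i + 2^{\omega(n)}$.
So $d_i \ge i/(2\varphi(n))$ whenever $i > 2^{\omega(n) + 1}$.
Sum over $i$ and use $u! \ge (u/e)^u$.
\end{proof}

On each coset $\sigma_0 \Gal(\Qalg|M)$ the polynomial $F^\sigma(\sigma\sm, Y)$ is constant, and $\sigma\zeta$ is evenly distributed over $u$ roots of unity of order $n$.
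Apply Lemma~\ref{l:spacing} to each root of that polynomial and average over the cosets.
The conjugate $\sigma\sm$ is evenly distributed over the singular moduli of discriminant $D$.
So Proposition~\ref{p:nearest}, applied to each of the finitely many conjugates of $F$, gives
\[
\sum_{F(\sm, \beta) = 0} m_\infty(\beta - \zeta) \ll \frac{n^{2/3}}{u} \nh(\sm) + \frac{2^{\omega(n)} \log n}{u} + \log \frac{2e\varphi(n)}{u}.
\]
By Lemma~\ref{l:degree}, the right side is $\ll n^{-1/5} \nh(\sm) + 1 + \omega(D)$.
Since $\omega(D) = o(\log T)$, the theorem follows from \eqref{eq:siegel}.
\qed

\section{Proof of Theorem~\ref{t:integral} and its consequences}
\label{s:proofs}

Let $(\sm, \zeta)$ be a special point with $D$ admissible, so that $F(\sm, \zeta) \ne 0$.
Since $\sm$ is an algebraic integer, Lemma~\ref{l:value} and Theorem~\ref{t:local} show that for each fixed place $v$, as $\min\{T, n\} \to \infty$,
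\begin{equation}
\label{eq:asymptotic}
\frac{1}{\nh(\sm)} \int_G \log |\sigma(F(\sm, \zeta))|_v \, d\sigma \longrightarrow
\begin{cases}
a & \text{if } v = \infty, \\
0 & \text{if $v$ is a prime}.
\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:integral}]
By the product formula, the integrals in \eqref{eq:asymptotic} add up to zero over all $v$.
If the point is $S$-integral, then those at the primes outside $S$ are nonnegative, so the sum over $S \cup \{\infty\}$ is at most zero.
As $a \ge 1$, this contradicts \eqref{eq:asymptotic} when $T$ and $n$ are large.
The other assertions follow from Lemma~\ref{l:admissible}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The only value of $X - Y$ at the cusp is $\infty$, so this polynomial is not geodesic by Lemma~\ref{l:criterion}.
By Theorem~\ref{t:integral}, there is $R$ such that $\sm - \zeta$ is not an $S$-unit when $|D| \ge R$ and $n \ge R$.
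There are finitely many nonzero singular moduli with $|D| < R$, and by \cite{BHK20} none of them is a root of unity.
For each of them, the theorem of Baker, Ih and Rumely quoted in the introduction leaves finitely many $\zeta$.
This proves the first assertion.

For the second, take $S = \emptyset$.
Only finitely many $\zeta$ remain.
For each of them, $\sm - \zeta$ is a unit for only finitely many $\sm$, by \cite[Theorem~2]{Hab15} or by \cite[Theorem~D]{HMR24} applied to the modular function $j - \zeta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:resultant}]
Up to sign, the resultant is the product of the $h(D)\varphi(n)$ differences $\sm - \zeta$.
Split the pairs $(\sm, \zeta)$ into orbits of $G$, apply \eqref{eq:asymptotic} with $F = X - Y$ to each orbit, and use $\log \operatorname{M}(H_D) = h(D) \nh(\sm)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:modular}]
Let $F$ be the modular polynomial of $f$.
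The roots of $c(Y)$ are the finite values of $f$ at the cusps \cite[Proposition~2.4]{HMR24}.
So if $f$ has a pole at every cusp, then $c$ is constant and $F$ is not geodesic by Lemma~\ref{l:criterion}.

Assume now only that $F$ is not geodesic.
Put $\sm = j(\tau)$ and $\beta = f(\tau)$, and suppose that $\beta - \zeta$ is an $S$-unit.
Then $\beta$ is a root of $F(\sm, Y)$.
By Lemmas~\ref{l:roots} and~\ref{l:admissible} and Theorem~\ref{t:local},
\[
C_1^{-1} \nh(\sm) - \log 2 \le \nh(\beta - \zeta) = \sum_{v \in S \cup \{\infty\}} m_v(\beta - \zeta) = o(\nh(\sm))
\]
as $\min\{T, n\} \to \infty$.
By \eqref{eq:siegel}, this bounds $\min\{T, n\}$.
\end{proof}

\begin{thebibliography}{vdDM94}

\bibitem[AD00]{AD00}
F.~Amoroso and R.~Dvornicich, \emph{A lower bound for the height in abelian extensions}, J. Number Theory \textbf{80} (2000), 260--272.

\bibitem[And98]{And98}
Y.~Andr\'e, \emph{Finitude des couples d'invariants modulaires singuliers sur une courbe alg\'ebrique plane non modulaire}, J. Reine Angew. Math. \textbf{505} (1998), 203--208.

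\bibitem[Bak75]{Bak75}
A.~Baker, \emph{Transcendental number theory}, Cambridge University Press, 1975.

\bibitem[BHK20]{BHK20}
Yu.~Bilu, P.~Habegger and L.~K\"uhne, \emph{No singular modulus is a unit}, Int. Math. Res. Not. (2020), 10005--10041.

\bibitem[BIR08]{BIR08}
M.~Baker, S.~Ih and R.~Rumely, \emph{A finiteness property of torsion points}, Algebra Number Theory \textbf{2} (2008), 217--248.

\bibitem[BP89]{BP89}
E.~Bombieri and J.~Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. \textbf{59} (1989), 337--357.

\bibitem[Cox13]{Cox13}
D.~A. Cox, \emph{Primes of the form $x^2 + ny^2$}, second ed., Wiley, 2013.

\bibitem[Dav95]{Dav95}
S.~David, \emph{Minorations de formes lin\'eaires de logarithmes elliptiques}, M\'em. Soc. Math. France \textbf{62} (1995).

\bibitem[DH24]{DH24}
V.~Dimitrov and P.~Habegger, \emph{Galois orbits of torsion points near atoral sets}, Algebra Number Theory \textbf{18} (2024).

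\bibitem[dJLS26]{dJLS26}
R.~de~Jong, N.~Looper and F.~Shokrieh, \emph{Integral torsion points on abelian varieties over function fields}, arXiv:2601.19757.

\bibitem[Hab15]{Hab15}
P.~Habegger, \emph{Singular moduli that are algebraic units}, Algebra Number Theory \textbf{9} (2015), 1515--1524.

\bibitem[Hab18]{Hab18}
P.~Habegger, \emph{Diophantine approximations on definable sets}, Selecta Math. \textbf{24} (2018), 1633--1675.

\bibitem[HMR24]{HMR24}
S.~Herrero, R.~Menares and J.~Rivera-Letelier, \emph{There are at most finitely many singular moduli that are $S$-units}, Compos. Math. \textbf{160} (2024); arXiv:2102.05041.

\bibitem[JS26]{JS26}
R.~Jiang and A.~N. Shankar, \emph{$S$-integrality for families of ordinary K3 surfaces and algebraicity theorems}, arXiv:2609.25703.

\bibitem[Li21]{Li21}
Y.~Li, \emph{Singular units and isogenies between CM elliptic curves}, Compos. Math. \textbf{157} (2021), 1022--1035.

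\bibitem[LSV13]{LSV13}
D.~Lind, K.~Schmidt and E.~Verbitskiy, \emph{Homoclinic points, atoral polynomials, and periodic points of algebraic $\Z^d$-actions}, Ergodic Theory Dynam. Systems \textbf{33} (2013), 1060--1081.

\bibitem[Pil11]{Pil11}
J.~Pila, \emph{O-minimality and the Andr\'e--Oort conjecture for $\C^n$}, Ann. of Math. \textbf{173} (2011), 1779--1840.

\bibitem[Sie35]{Sie35}
C.~L. Siegel, \emph{\"Uber die Classenzahl quadratischer Zahlk\"orper}, Acta Arith. \textbf{1} (1935), 83--86.

\bibitem[TV96]{TV96}
J.~Tate and J.~F. Voloch, \emph{Linear forms in $p$-adic roots of unity}, Int. Math. Res. Not. (1996), 589--601.

\bibitem[vdDM94]{vdDM94}
L.~van~den Dries and C.~Miller, \emph{On the real exponential field with restricted analytic functions}, Israel J. Math. \textbf{85} (1994), 19--56.

\end{thebibliography}

\end{document}
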